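\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\SL{{\rm SL}(2,\R)}
\def\AdS{{\rm AdS}}
\def\pp{\mathfrak{p}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title[Stationary Curves and Periodic Orbits of the LIEN Flows]{Stationary Curves and Periodic Orbits of the LIEN Flows in the Anti-de Sitter $3$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete stationary curves of every flow of the LIEN hierarchy on null curves in the anti-de Sitter $3$-space, with no periodicity assumption. The flows of odd index have the same complete stationary curves as the first one. The flows of even index have, in addition, exactly the curves of genus two that satisfy one explicit algebraic equation, and closed curves of this kind always exist. We then study the periodic orbits of the first flow on closed curves. Their spectra are determined by marked convex lattice polygons, every finite strictly convex lattice polygon is realized, and the periodic orbits are dense among all closed null curves.
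\end{abstract}

\maketitle

\section{Introduction}

Several natural motions of curves are governed by the Korteweg--de Vries (KdV) hierarchy, the basic example being Pinkall's flow on star-shaped plane curves (\cite{P,CIM}). Musso and P\'ampano (\cite{MP}, see also \cite{MP2}) realized the whole hierarchy on null curves in the anti-de Sitter $3$-space $\AdS$. Under their $r$-th \emph{LIEN flow}, the bending $\kappa$ of a null curve evolves by the $r$-th KdV equation. For $r=1$ they proved that the stationary curves with nonconstant periodic bending are built from two Lam\'e equations, and that such a curve is closed exactly when both eigenvalue parameters are Floquet eigenvalues (\cite[Theorem 5.6]{MP}; see \cite{MN} for the associated variational problem).

In this paper we extend that classification in two directions: from the first flow to all the flows, and from stationary curves to periodic orbits. Section 2 recalls the flows and attaches to a closed null curve its \emph{spectral data} $(m,n,h)$. Here $h=(h_j)$ measures the spectral gaps of $-\partial_s^2+\kappa$, and $m<n$ label two gaps that are closed because the curve is.

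In Section 3 we consider stationary curves defined for all values of the proper time. The stationary equation of the $r$-th flow has order $2r+1$, and the classical theory (\cite{N,GH}) bounds the genus of its solutions by $r$. We prove in Theorem \ref{stationary} that \emph{the genus is at most one if $r$ is odd, and at most two if $r$ is even}. Curves of genus at most one are stationary for every flow. A curve of genus two, with branch points $e_0,\dots,e_4$, is stationary if and only if the coefficient of $x^{r-1}$ in
$$\prod_{i=0}^4(1-e_ix)^{-1/2}$$
vanishes. We assume neither periodicity nor boundedness of $\kappa$ (for decaying solutions of the second stationary equation, see \cite{AN}). Theorem \ref{closed} gives the closed stationary curves and shows that the bound is attained by closed curves for every $r$.

Sections 4 and 5 deal with solutions of the first flow that are periodic in both variables, and so sweep out tori. To such a solution we attach a strictly convex polygonal line with vertices in $\Z^2$. In Theorem \ref{tori} we show that this polygon and the pair $(m,n)$ determine the spectral data, even if infinitely many gaps are open. Conversely, every strictly convex lattice polygon with $N\ge2$ sides is realized, by at most $N-1$ sequences $h$, and this bound is sharp. Theorem \ref{density} states that periodic orbits are dense among closed null curves. Corollary \ref{lame} lists the closed stationary curves of \cite{MP} whose evolution is periodic.

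The closest earlier results for this second part concern the KdV frequency map. Its nondegeneracy on finite-gap solutions is due to Krichever and to Bikbaev and Kuksin (\cite{BK}), from whom we borrow the counting of zeros in the gaps. The convexity of the nonlinear part of the Hamiltonian is due to Korotyaev and Kuksin (\cite{KoK}). In our problem the frequencies are known only up to a rescaling and a shear, and two of them belong to closed gaps. We treat it as an obstacle problem, a point of view that goes back, for KdV, to Lax and Levermore (\cite{LL}). Related density theorems are known for closed finite-gap curves in Riemannian space forms (\cite{G,KK}), where no periodicity in time is required, and for spectral curves of constant mean curvature tori (\cite{CS}).

\section{Null Curves and Hill Operators}

In this section we will fix the notation and state the known results that are used throughout.

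\subsection{The LIEN Hierarchy}

We adopt the conventions of \cite[Section 3]{MP}. Thus $\AdS=\SL$, and null curves are smooth, future-directed, positively oriented, free of inflection points and parameterized by the proper time $s$. A null curve is \emph{complete} if it is defined for all $s\in\R$. Every null curve can be written as
$$\gamma=F_+F_-^{-1},\qquad F_\pm=(\eta_\pm,\eta_\pm')\in\SL,\qquad \eta_\pm''=(\kappa\pm1)\eta_\pm,$$
and the spinor frame field $(F_+,F_-)$ is unique up to a common sign. Every smooth function $\kappa$ is the bending of a null curve, unique up to the action of $\SL\times\SL$. The components of the cousins $\eta_\pm$ span the solutions of
\begin{equation}\label{hill}
-\psi''+\kappa\psi=E\psi
\end{equation}
for $E=\mp1$.

Let $\pp_j$ be the differential polynomials in $\kappa$, without constant term, given by
\begin{equation}\label{lenard}
\pp_1=\kappa,\qquad \pp_{j+1}'=\pp_j'''-4\kappa\pp_j'-2\kappa'\pp_j .
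\end{equation}
If $\kappa^{(i)}$ has weight $i+2$, then $\pp_j=\kappa^{(2j-2)}+\cdots$ is homogeneous of weight $2j$. Put
$$V_r=-(-4E)^r+2\sum_{j=1}^r(-4E)^{r-j}\pp_j .$$
Under the $r$-th LIEN flow, $r\geq1$, the cousins $\eta_\pm$ move according to
\begin{equation}\label{time}
\partial_t\psi=V_r\,\psi'-\tfrac12V_r'\,\psi
\end{equation}
with $E=\mp1$. Equations \eqref{hill} and \eqref{time} are compatible if and only if $\partial_t\kappa+\pp_{r+1}'=0$. Each solution of this equation is the bending of a solution of the flow, unique up to congruence (\cite[Theorem 4.2 and Appendix B]{MP}).

A curve is \emph{stationary} for the $r$-th flow if it evolves as $U_+(t)\gamma(s+2\ell t)U_-(t)^{-1}$, with $U_\pm(t)\in\SL$ and $\ell\in\R$. By the above, this is equivalent to
\begin{equation}\label{stat}
\pp_{r+1}'+2\ell\kappa'=0 .
\end{equation}

\subsection{Spectral Data of Closed Curves}\label{data}

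Let $\kappa$ be smooth and $L$-periodic, where $L$ need not be the least period. Let $E_0<E_1^-\le E_1^+<E_2^-\le\cdots$ be the periodic and antiperiodic eigenvalues of \eqref{hill}, and $\Delta(E)$ half the trace of its monodromy. The $j$-th gap $(E_j^-,E_j^+)$ is closed, that is, empty, if and only if the monodromy at $E_j^\pm$ is $(-1)^j{\rm Id}$. Denote by $\mathcal Q$ the open first quadrant of $\C$. We will use the following two theorems.

\begin{enumerate}
\item[(F1)] (Marchenko--Ostrovskii, \cite{MO}; see also \cite[Section 2]{KoK}.) A branch $p(E)$ of $\pi^{-1}\arccos\Delta(E)$ maps the upper half-plane conformally onto $\mathcal Q$ minus the slits $j+i(0,h_j]$, $j\geq1$. It sends $(-\infty,E_0]$ to the imaginary axis, the spectrum to the real axis, and the $j$-th gap to the two sides of the $j$-th slit. Moreover, $h_j\to0$ and $p=L\sqrt E/\pi+o(1)$ as $E\to\infty$. The \emph{heights} $h=(h_j)$ determine the eigenvalues up to an increasing affine map, and every finitely supported nonnegative sequence occurs.
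\item[(F2)] (Birkhoff coordinates, \cite{KP}.) There is a homeomorphism from the smooth $1$-periodic functions of mean zero, with the $C^\infty$ topology, onto the rapidly decreasing complex sequences $(z_j)$. The $j$-th gap is closed if and only if $z_j=0$, and two functions are isospectral if and only if they have the same moduli $|z_j|$.
\end{enumerate}

Since $\cosh\pi h_j$ is the maximum of $|\Delta|$ on $[E_j^-,E_j^+]$, the heights depend continuously on $\kappa$. For a finite set $J$, the map $(|z_j|)\mapsto(h_j)$ is therefore a continuous bijection of $[0,\infty)^J$ that preserves the set of vanishing coordinates. It extends by reflections to a continuous bijection of $\R^J$, so it is a homeomorphism by invariance of domain. Consequently, \emph{every potential with heights supported in $J$ belongs to a family of potentials that depends continuously on $h\in[0,\infty)^J$.}

By a \emph{closed curve} we mean a complete null curve together with a number $L>0$ such that $\gamma(s+L)=\pm\gamma(s)$. Allowing the sign avoids parity conditions, and $2L$ is always a true period. The condition says that $\kappa$ is $L$-periodic and that the monodromies at $E=\mp1$ belong to $\{\pm{\rm Id}\}$. In other words,
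\begin{equation}\label{marks}
E_m^-=E_m^+=-1,\qquad E_n^-=E_n^+=1
\end{equation}
for some integers $0<m<n$.

\begin{defn}
The triple $(m,n,h)$ is the \emph{spectral data} of the closed curve $\gamma$. We write $J_\gamma=\{j\,|\,h_j>0\}\cup\{m,n\}$.
\end{defn}

The change $\kappa(s)\mapsto\sigma^2\kappa(\sigma s)+c$, $\sigma>0$, preserves the heights and acts on the eigenvalues by $E\mapsto\sigma^2E+c$. If $h_m=h_n=0$, exactly one such change achieves \eqref{marks}. Hence the spectral data determine $L$ and the spectrum, and all finitely supported data with $h_m=h_n=0$ occur. By (F2), the bendings with given data form a torus, with one circle for each open gap.

\section{Stationary Solutions of the Higher Order Flows}

In this section we will introduce the genus of a null curve (Subsection 3.1), classify the complete stationary curves of all the flows (Subsection 3.2), and describe the closed ones (Subsection 3.3).

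\subsection{The Genus of a Null Curve}

We begin with the standard polynomial formalism (cf.\ \cite[Chapter 1]{GH}). For a formal series $a=\sum_{j\le d}a_j(s)E^j$ with smooth real coefficients, put
$$\mathcal La=a'''-4(\kappa-E)a'-2\kappa'a,\qquad \mathcal Ra=\tfrac12aa''-\tfrac14a'^2+(E-\kappa)a^2 .$$
If $\mathcal La=0$, the leading coefficient of $a$ is constant. So is $\mathcal Ra$, because $(\mathcal Ra)'=a\,\mathcal La/2$. By \eqref{lenard}, the series
$$G=1-2\sum_{j\ge1}(-4E)^{-j}\pp_j=1+\frac{\kappa}{2E}+\frac{3\kappa^2-\kappa''}{8E^2}+\cdots$$
satisfies $\mathcal LG=0$. The coefficients of $\mathcal RG$ are differential polynomials with zero derivative, so they can be evaluated at $\kappa=0$. This gives $\mathcal RG=E$. Note that $V_r$ is the polynomial part of $-(-4E)^rG$, and that
\begin{equation}\label{LV}
\mathcal L(V_r-2\ell)=2\,(\pp_{r+1}'+2\ell\kappa') .
\end{equation}

\begin{defn}
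A null curve has \emph{genus} $g$ if $\mathcal L$ annihilates a nonzero polynomial in $E$ and $g$ is the least degree of such a polynomial. We denote by $A$ the monic one of degree $g$. The roots $e_0,\dots,e_{2g}$ of the monic polynomial $R=\mathcal RA$ are the \emph{branch points}.
\end{defn}

By successive subtraction of leading terms, every formal solution of $\mathcal La=0$ is $A$ times a series with constant coefficients. It is a polynomial if and only if this series is one, by the minimality of $g$. Comparing $\mathcal RG$ and $\mathcal RA$ we obtain
\begin{equation}\label{GA}
G=A\sqrt{E/R}=A\sum_{k\geq0}c_kE^{-g-k},\qquad \sum_{k\ge0}c_kx^k=\prod_{i=0}^{2g}(1-e_ix)^{-1/2}.
\end{equation}
In particular, $A$ is the polynomial part of $\sqrt{R/E}\,G$. Thus its coefficients are differential polynomials in $\kappa$, and $\mathcal LA=0$ takes the form
\begin{equation}\label{novikov}
\pp_{g+1}'+b_1\pp_g'+\dots+b_g\pp_1'=0,
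\end{equation}
where the constants $b_j$ are polynomials in the coefficients of $R$.

For periodic $\kappa$, it is classical that the genus is the number of open gaps and that the branch points are $E_0$ and the ends of these gaps (\cite{N,IM,GH}). In general we have the following.

\begin{lem}\label{real}
The branch points of a complete null curve of genus $g$ are real. If $g\ge1$, they are not all zero.
\end{lem}

\begin{proof}
Assume first that $\kappa$ and all its derivatives are bounded, so that $A(E,\cdot)$ is bounded for each $E\in\C$. For nonreal $E$, let $\psi_\pm$ be the solutions of \eqref{hill} that are square integrable at $\pm\infty$. Each tends to zero at one end, together with its derivative, and is unbounded at the other. Their product divided by their Wronskian is the diagonal $\Gamma(E,s)$ of the resolvent kernel. It is bounded in $s$, it is a Herglotz function of $E$, and $\mathcal R\Gamma=-1/4$. The kernel of $\mathcal L$ is spanned by $\psi_+^2$, $\psi_-^2$ and $\Gamma$. Hence $A(E,\cdot)$ is a multiple of $\Gamma(E,\cdot)$, and
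$$A(E,s)^2=-4R(E)\,\Gamma(E,s)^2 .$$
If $R$ had a nonreal root $e$, then $A$ would be divisible by $(E-e)(E-\bar e)$, against the minimality of $g$. If $R=E^{2g+1}$, the Herglotz bound $\Gamma(iy,s)=O(1/y)$ gives $A(iy,s)=O(y^{g-1/2})$ as $y\to0^+$. Then $A=E^g$, and minimality forces $g=0$.

It remains to show that the assumption always holds. By \eqref{novikov}, it suffices to bound
$$\nu(s)=\max_{0\le j\le2g}|\kappa^{(j)}(s)|^{1/(j+2)} .$$
We use the doubling argument of \cite{PQS}. If $\nu$ is unbounded, there are points $s_i$ such that $\nu_i=\nu(s_i)\ge i$ and $\nu(s)\le2\nu_i$ for $|s-s_i|\le i/\nu_i$. Indeed, start at a point where $\nu\ge i$ and, as long as the second condition fails, move to a point that violates it. The steps are summable while $\nu$ doubles each time, so the process stops, $\nu$ being continuous on $\R$.

The function $\kappa_i(s)=\nu_i^{-2}\kappa(s_i+s/\nu_i)$ has genus $g$ and branch points $\nu_i^{-2}e_j\to0$. Its derivatives up to order $2g$ are bounded on $[-i,i]$, uniformly in $i$. By \eqref{novikov}, so is each higher derivative. A subsequence converges smoothly on compact sets to a function $\kappa_\infty\not\equiv0$, all of whose derivatives are bounded. The corresponding polynomials $A$ converge to a polynomial $a$ with $\mathcal La=0$ and $\mathcal Ra=E^{2g+1}$. So $\kappa_\infty$ has finite genus and its polynomial $R$ divides $E^{2g+1}$. By the first part its genus is zero, and then $E=R=E-\kappa_\infty$. This is a contradiction.
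\end{proof}

\subsection{Complete Stationary Curves}

By \eqref{LV}, the stationary curves of the first flow are those of genus at most one. We next treat an arbitrary flow.

\begin{thm}\label{stationary}
Let $r\ge1$. A complete null curve is stationary for the $r$-th LIEN flow if and only if one of the following holds:
\begin{enumerate}
\item It has genus at most one, that is, it is stationary for the first flow.
\item The index $r$ is even, the curve has genus two, and $c_{r-1}(e_0,\dots,e_4)=0$.
\end{enumerate}
Moreover, if $r$ is even and $\kappa$ is the bending of a complete curve of genus two, there is exactly one $x\in\R$ such that the curve with bending $\kappa+x$ is stationary for the $r$-th flow.
\end{thm}

\begin{proof}
By \eqref{stat} and \eqref{LV}, a curve is stationary if and only if it has finite genus $g$ and there is a polynomial $Q\in\R[E]$ such that $QA-E^rG$ contains no positive power of $E$. (The coefficient of $E^0$ is then automatically constant, since $\mathcal L$ annihilates this difference.) From \eqref{GA},
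$$QA-E^rG=A\Big(Q-\sum_{k\geq0}c_kE^{r-g-k}\Big),$$
and $A$ is monic of degree $g$. Hence $Q$ exists if and only if
\begin{equation}\label{vanish}
c_k=0\qquad\text{for all $k\ge0$ with } r-g<k<r .
\end{equation}
This condition is empty for $g\le1$, and it reads $c_{r-1}=0$ for $g=2$.

Let $Z_0,\dots,Z_{2g}$ be independent standard Gaussian variables. Since the expectation of $\exp(xZ_i^2/2)$ is $(1-x)^{-1/2}$ for small $x$, we have
\begin{equation}\label{gauss}
c_k=\frac1{2^kk!}\,\mathbb E\Big[\big(e_0Z_0^2+\dots+e_{2g}Z_{2g}^2\big)^k\Big].
\end{equation}
If $g\geq1$, Lemma \ref{real} shows that $c_k>0$ for every even $k$. (This is a variant of Hunter's positivity theorem \cite{Hu}, with its well-known proof by moments.) If $r$ is odd and $g\ge2$, condition \eqref{vanish} fails for $k=r-1$. If $r$ is even and $g\ge3$, it fails for $k=r-2$. This proves the classification.

Finally, adding $x$ to $\kappa$ adds $x$ to each branch point. For even $r$, formula \eqref{gauss} shows that $c_{r-1}(e_0+x,\dots,e_4+x)$ is a strictly increasing polynomial in $x$. So it has exactly one real zero.
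\end{proof}

\begin{remark}
For $r=2$ the condition in (2) is $e_0+\dots+e_4=0$. Completeness cannot be dropped. The classical potential $\kappa=g(g+1)/s^2$, $s>0$, has genus $g$ and $R=E^{2g+1}$, so it satisfies \eqref{vanish} for all $r\ge g$.
\end{remark}

\subsection{Closed Stationary Curves}

Recall that the Lam\'e potential $2\mu\,{\rm sn}^2(s,\mu)$, $0<\mu<1$, has spectrum $[\mu,1]\cup[1+\mu,\infty)$. If we regard it as having period $L=2kK(\mu)$, where $K$ is the complete elliptic integral of the first kind, its only open gap is the $k$-th one.

\begin{thm}\label{closed}
A closed null curve with spectral data $(m,n,h)$ is stationary for the $r$-th LIEN flow if and only if either at most one height is nonzero, or $r$ is even, exactly two heights $h_k,h_l$ are nonzero, and
\begin{equation}\label{two}
c_{r-1}(E_0,E_k^-,E_k^+,E_l^-,E_l^+)=0 .
\end{equation}
For every even $r$ and all integers $0<k<m<n<l$, equation \eqref{two} has uncountably many solutions $(h_k,h_l)\in(0,\infty)^2$.

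In all cases, up to congruence, the cousins of the curve are
\begin{equation}\label{cousins}
\eta_\pm=\frac{|A(\mp1,s)|^{1/2}}{R(\mp1)^{1/4}}\,(\cos\theta_\pm,\sin\theta_\pm),\qquad \theta_\pm=\sqrt{R(\mp1)}\int\frac{ds}{|A(\mp1,s)|}.
\end{equation}
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{stationary} for periodic bending.

Fix $k<m<n<l$ and an even $r$. Let $\Psi(h_k,h_l)$ be the left-hand side of \eqref{two}, under the normalization \eqref{marks}. By Subsection \ref{data}, $\Psi$ is continuous on $[0,\infty)^2$. As $c_{r-1}$ is homogeneous, the sign of $\Psi$ can be computed from any potential with the given heights, after subtracting $(E_m^++E_n^+)/2$ from its eigenvalues.

Take the Lam\'e potential with $L=2kK(\mu)$, so that $h_l=0$, and let $\mu\to1$. Then $L\to\infty$, and $E_0,E_k^-\to1$ while $E_k^+\to2$. For $j>k$, the min-max principle gives $1+\mu\le E_j^\pm\le2+(\pi j/L)^2$. Thus the five shifted eigenvalues tend to $(-1,-1,0,0,0)$, where $c_{r-1}<0$ by \eqref{gauss}. Next take $L=2lK(\mu)$, so that $h_k=0$. All the eigenvalues up to $E_l^-$ lie in $[\mu,1]$. Now the limit is $(0,0,0,0,1)$, where $c_{r-1}>0$. By continuity $\Psi$ takes both signs in $(0,\infty)^2$. Its zero set disconnects this quadrant and so is uncountable.

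For the last assertion, let $E=\mp1$. This point is interior to the spectrum, so $R(E)>0$. The identity $\mathcal RA=R$ then shows that $A(E,\cdot)$ has no zeros, and that $w=|A|^{1/2}$ satisfies $w''-R/w^3=(\kappa-E)w$. It follows that the curves \eqref{cousins} solve \eqref{hill} and have $\det(\eta_\pm,\eta_\pm')=1$.
\end{proof}

\section{Dispersion Functions}

From now on we only consider the first flow, for which $V_1=2\kappa+4E$. In this section we will study the time frequency of the Floquet solutions as a function of $p$. We will prove that it is convex (Subsection 4.1), that its values at the integers determine the heights (Subsection 4.2), and that every finite convex configuration of values occurs (Subsection 4.3).

\subsection{Convexity}

Let $h$ be the heights of a smooth periodic potential. Denote by $\Sigma_h$ the union of the segments $\pm j+i[-h_j,h_j]$ with $h_j>0$.

\begin{defn}
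A \emph{dispersion function} for $h$ is an odd holomorphic function $q$ on $\C\setminus\Sigma_h$, real on the real axis and bounded on bounded sets, such that:
\begin{enumerate}
\item $\re q$ extends continuously to $\C$ and is constant on each segment of $\Sigma_h$.
\item For some $b>0$, $q(p)=bp^3+O(|p|)$ as $p\to\infty$ with ${\rm dist}(p,\Z)\ge1/4$.
\end{enumerate}
For real $x$ we write $q(x)$ for $\re q(x)$.
\end{defn}

The jump of $\im q$ across the $j$-th slit will be denoted by
$$D_j(y)=\im q(j+0+iy)-\im q(j-0+iy),\qquad 0\le y\le h_j .$$

\begin{lem}\label{convex}
A dispersion function satisfies $\im q'>0$ on $\mathcal Q\setminus\Sigma_h$ and is strictly convex on $[0,\infty)$. If $h_j>0$, then $D_j$ is strictly concave, vanishes at $0$ and $h_j$, and has $D_j'(0)=q'(j+0)-q'(j-0)$.
\end{lem}

\begin{proof}
Put $f(E)=q'(p(E))$. By reflection, $p$ and $q\circ p$ continue analytically across the interior of the spectrum and across its complement in $\R$, and $f$ is real there. At an endpoint $e$ of the spectrum, repeated reflection shows that both are, up to constants, odd holomorphic functions of $\sqrt{E-e}$. The derivative of $p$ in this variable is nonzero. Hence $f$ is meromorphic on $\C$ and real on $\R$. Its poles are at most simple and lie at the zeros of $dp/dE$. There is one such zero $\xi_j$, a simple one, in each open gap.

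Fix $c\in\R$ and a large integer $\nu$. The preimage of the arc $|p|=\nu+1/2$ and its mirror image form a Jordan curve that encloses the gaps with $j\le\nu$. Suppose that $g$ of them are open. On this curve $f=3bp^2+O(|p|)$ by Cauchy's estimate, so $f-c$ has winding number one. Therefore
$$(f(E)-c)\prod_{j\le\nu,\ h_j>0}(E-\xi_j)$$
has $g+1$ zeros inside. The function $\im(q\circ p-cp)$ vanishes at both ends of each open gap, so Rolle's theorem places one of these zeros in each of the $g$ gaps. Nonreal zeros come in pairs, so there are none. As $c$ and $\nu$ are arbitrary, $\im f$ does not vanish in the upper half-plane. It is positive there by the asymptotics.

In particular, $f$ is strictly increasing on every real interval free of poles. Let $E_-(y)<\xi_j<E_+(y)$ be the two points with $p=j+iy$, for $0\leq y<h_j$. Then $E_-$ increases, $E_+$ decreases, and
$$D_j'(y)=f(E_+(y))-f(E_-(y))$$
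is strictly decreasing. Since $D_j(0)=D_j(h_j)=0$, we get $D_j'(0)>0$. Thus $q'$ increases on the real axis between the slits and jumps upwards at each of them.
\end{proof}

We associate with $q$ the continuous function
$$v(x+iy)=\int_0^y\re q(x+iu)\,du ,$$
which is odd in $x$ and in $y$. Off $\Sigma_h$ its gradient is $(\im q,\re q)$, so it is harmonic there. Its Laplacian in $\mathcal Q$ is the measure with density $D_j\ge0$ on the $j$-th slit, so \emph{$v$ is subharmonic in $\mathcal Q$}. Moreover, $\partial_y^2v=-\im q'<0$ on $\mathcal Q\setminus\Sigma_h$. Hence, for $j\geq1$ and $y>0$,
\begin{equation}\label{obstacle}
v(j+iy)\le q(j)\,y,\qquad\text{with equality if and only if } y\le h_j .
\end{equation}
In other words, the slits are the contact set of an obstacle problem.

\subsection{A Comparison Principle}

We will use the subharmonic form of the Denjoy--Carleman--Ahlfors theorem (\cite{He}, \cite[Chapter 8]{Ha}). It states that if $u_1,\dots,u_M$, $M\ge2$, are nonconstant nonnegative subharmonic functions on $\C$ with $u_iu_j=0$ for $i\ne j$, then $\max_{|p|=\rho}\sum u_i\ge c\rho^{M/2}$ for some $c>0$ and all large $\rho$.

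\begin{prop}\label{compare}
Let $q$ and $\tilde q$ be dispersion functions for $h$ and $\tilde h$. Suppose that they agree on a set $J$ of positive integers, finite or not, which contains the supports of $h$ and $\tilde h$. Let $m<n$ and $\tilde m<\tilde n$ be elements of $J$ with $h_m=h_n=0$ and $\tilde h_{\tilde m}=\tilde h_{\tilde n}=0$. If the open intervals $(m,n)$ and $(\tilde m,\tilde n)$ intersect, then $h=\tilde h$.
\end{prop}

\begin{proof}
Put $w=v-\tilde v$. By \eqref{obstacle} it is enough to show that $w\equiv0$, so assume the contrary. Let $\mathcal Q_\pm=\{p\in\mathcal Q\,|\pm w>0\}$.

On the slits of $\tilde h$ we have $w\le0$, by \eqref{obstacle}. Thus $\tilde v$ is harmonic on $\mathcal Q_+$, and $w$ is subharmonic there. Likewise, $-w$ is subharmonic on $\mathcal Q_-$. For each component of $\mathcal Q_+$ or $\mathcal Q_-$, the function equal to $|w|$ on it and to zero elsewhere is therefore subharmonic on $\C$. In particular, every component is unbounded. Three components and their reflections in the axes would give twelve such functions, and hence $\max_{|p|=\rho}|w|\ge c\rho^6$. However, integrating $|\nabla w|=O(\rho^3)$ along the circles of half-integer radius gives $w=O(\rho^4)$ on them. So there are at most two components in total.

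We claim that each $j\in J$ with $h_j=0$ is an endpoint of an open segment contained in $\mathcal Q_-$. If $\tilde h_j>0$, the slit of $\tilde h$ is such a segment, by \eqref{obstacle}. If $\tilde h_j=0$, then $w$ is harmonic near $j$. It does not vanish identically there, because $\C\setminus(\Sigma_h\cup\Sigma_{\tilde h})$ is connected and dense. It is odd in $y$, and $\partial_yw(j)=q(j)-\tilde q(j)=0$. So its leading Taylor term is a multiple of $\im(p-j)^d$ with $d\ge2$, which takes both signs in the upper half-plane. This proves the claim. In the same way, $\tilde m$ and $\tilde n$ are endpoints of segments in $\mathcal Q_+$.

Consequently, $\mathcal Q_+$ and $\mathcal Q_-$ are both nonempty, and so both are connected. Join $m$ to $n$ by a simple arc $\alpha$ through $\mathcal Q_-$, and $\tilde m$ to $\tilde n$ by a simple arc $\beta$ through $\mathcal Q_+$. Being connected and unbounded, $\mathcal Q_+$ does not meet the Jordan domain bounded by $\alpha$ and $[m,n]$. Hence $\tilde m,\tilde n\notin(m,n)$. Symmetrically, $\mathcal Q_-$ does not meet the domain bounded by $\beta$ and $[\tilde m,\tilde n]$, and $m,n\notin(\tilde m,\tilde n)$. The two intervals intersect, so they coincide. Now $\alpha$ and $\beta$ are arcs in the upper half-plane that meet only at their common real endpoints. One of them must lie in the domain bounded by the other and $[m,n]$, which is a contradiction.
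\end{proof}

\subsection{The Shape Map}

Fix positive integers $J=\{j_1<\dots<j_N\}$, $N\ge2$, and consider heights $h\in[0,\infty)^J$.

\begin{lem}\label{exist}
There is a unique dispersion function $q_h$ with $q_h=p^3+O(1/p)$. The others are $bq_h+ap$, with $b>0$ and $a\in\R$. One of them can be chosen so that its values on $J$ depend continuously on $h$.
\end{lem}

\begin{proof}
Since $\Sigma_h$ is bounded, any dispersion function is $bp^3+ap+O(1/p)$. The difference of two with the same $a$ and $b$ is bounded and holomorphic on the complement of $\Sigma_h$ in the sphere. If it were nonconstant, its image would be a bounded open set with boundary in finitely many vertical lines, which is impossible. So it is zero.

For existence, take potentials depending continuously on $h$. Put $R_J=(E-E_0)\prod_{j\in J}(E-E_j^-)(E-E_j^+)$, and let $R_j$ be $R_J$ with the two factors of index $j$ removed. We look for a real polynomial $Q$, equal to $E^{N+1}$ plus terms of degree less than $N$, such that
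$$\int_0^{\pi/2}\frac{Q}{\sqrt{|R_j|}}\big(E_j^-\cos^2\theta+E_j^+\sin^2\theta\big)\,d\theta=0,\qquad j\in J .$$
The $j$-th condition forces a zero in $[E_j^-,E_j^+]$, so the associated homogeneous system has only the trivial solution. Hence $Q$ exists and is continuous in $h$. The conditions say that $Q/\sqrt{R_J}$ has zero integral over the open gaps and is regular at the closed ones. Therefore $\int_{E_0}^EQ\,dE/\sqrt{R_J}$ is real on the spectrum, imaginary below $E_0$, and has constant real part on each gap. As a function of $p$, extended by reflection, it is a dispersion function.

Its values on $J$ are sums of integrals over the bands between consecutive zeros of $R_J$. By the location of the zeros of $Q$, the integrand is bounded by a constant times the inverse square root of the distance to the ends of the band, locally uniformly in $h$. This gives the continuity.
\end{proof}

By a \emph{polygon over $J$} we mean the polygonal line with vertices $(0,0)$, $(j_1,W_1)$, \dots, $(j_N,W_N)$. Let $\delta_i$, $1\le i<N$, be the increase of its slope at $j_i$. The polygon is \emph{strictly convex} if all $\delta_i>0$. Its \emph{shape} is then the point $(\delta_1,\dots,\delta_{N-1})/\sum\delta_i$ of the open simplex $\mathfrak S$ of dimension $N-2$. Two polygons have the same shape if and only if they are related by $W_i\mapsto bW_i+aj_i$ with $b>0$.

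By Lemmas \ref{convex} and \ref{exist}, the shape of the polygon with $W_i=q_h(j_i)$ defines a continuous map $\Phi:[0,\infty)^J\to\mathfrak S$. For $1\le i<N$, set
$$Y_i=\Big\{h\in[0,\infty)^J\ \Big|\ \min_{j\le j_i}h_j=0=\min_{j>j_i}h_j\Big\}.$$
This is the product of the boundaries of two orthants, so it is homeomorphic to $\R^{N-2}$. The union of the sets $Y_i$ consists of the heights with at least two zeros in $J$.

\begin{prop}\label{shape}
The restriction of $\Phi$ to each $Y_i$ is a homeomorphism onto an open subset of $\mathfrak S$. Moreover, $\Phi(Y_{N-1})=\mathfrak S$.
\end{prop}

\begin{proof}
If $h,\tilde h\in Y_i$ have the same shape, they have dispersion functions that agree on $J$. Proposition \ref{compare} applies, with two intervals containing $(j_i,j_{i+1})$, and gives $h=\tilde h$. The first assertion now follows from invariance of domain. For the second one it suffices, as $\mathfrak S$ is connected, to show that $\Phi$ is proper on $Y_{N-1}$. This is a consequence of the estimate
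\begin{equation}\label{proper}
\frac{\delta_i}{\delta_1+\dots+\delta_{N-1}}\,\max_jh_j^2\le3j_N^2\qquad\text{if } i<N \text{ and } h_{j_i}=h_{j_N}=0,
\end{equation}
which we now prove.

Let $q=q_h$ and $v_0=\im p^4/4=xy(x^2-y^2)$. Since $v$ is single-valued, the expansion of $q$ at infinity has no term in $1/p$. Hence $v-v_0$ tends to zero at infinity. It also vanishes on the axes, so $v_0-v$ is the Green potential in $\mathcal Q$ of the Laplacian of $v$. In particular, $v\le v_0$ in $\mathcal Q$. Taking the normal derivative on the real axis gives
\begin{equation}\label{poisson}
x^3-q(x)=\sum_{l\in J}\int_0^{h_l}P_l(x,y)D_l(y)\,dy,
\end{equation}
where
$$\pi P_l=\frac{y}{(x-l)^2+y^2}-\frac{y}{(x+l)^2+y^2}=\frac{4lxy}{((x-l)^2+y^2)((x+l)^2+y^2)} .$$
This holds first for $x>0$ away from the slits. It extends to all $x>0$ by dominated convergence, because $P_l\le1/(\pi y)$ and $D_l(y)\le D_l'(0)y$.

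For $k<N$, convexity gives $D_{j_k}(y)\le\delta_ky$. Also, $\int_0^\infty yP_l\,dy=\min(x,l)$. If $h_j>0$, evaluating $v\le v_0$ at the tip of the slit yields $jh_j^2\le j^3-q(j)$. Since $h_{j_N}=0$, formula \eqref{poisson} now gives
\begin{equation}\label{height}
h_j^2\le\delta_1+\dots+\delta_{N-1} .
\end{equation}

Next, $P_l$ is harmonic, and $y\,\partial_y^2P_l=\partial_y\big(y^2\partial_y(P_l/y)\big)$. Away from the slits, we differentiate \eqref{poisson} twice and integrate by parts to obtain
$$q''(x)-6x=\sum_l\int_0^{h_l}D_l\,\partial_y^2P_l\,dy=-\sum_l\int_0^{h_l}\partial_y\Big(\frac{D_l}y\Big)\,\partial_y\Big(\frac{P_l}y\Big)\,y^2\,dy\le0 .$$
The inequality holds because $D_l/y$ and $P_l/y$ are both decreasing in $y$. As $h_{j_i}=0$, the function $q$ is smooth on $(j_{i-1},j_{i+1})$, where $j_0=0$. Therefore $\delta_i\le\int_{j_{i-1}}^{j_{i+1}}q''dx\le3j_N^2$. Together with \eqref{height}, this proves \eqref{proper}.
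\end{proof}

\section{Periodic Orbits}

In this section we will attach a lattice polygon to each periodic orbit (Subsection 5.1), prove the classification and density theorems (Subsection 5.2), and apply them to stationary curves (Subsection 5.3).

\subsection{The Frequency Polygon}

\begin{defn}
A \emph{periodic orbit} is a smooth solution $\gamma:\R^2\to\AdS$ of the first LIEN flow, together with numbers $L,T>0$ and $d\in\R$, such that
$$\gamma(s+L,t)=\pm\gamma(s,t),\qquad \gamma(s+d,t+T)=\pm\gamma(s,t).$$
\end{defn}

Thus the closed curve $\gamma(\cdot,0)$ returns to itself at time $2T$, up to a shift of the proper time. Its spectral data do not depend on $t$.

\begin{prop}\label{period}
Every periodic orbit determines a dispersion function $q$ for its heights, with integer values on $J_\gamma$. Conversely, let $\gamma$ be a closed curve of finite genus, and $q$ a dispersion function for its heights with integer values on $J_\gamma$. Then $\gamma$ is the initial curve of a periodic orbit that determines $q$.
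\end{prop}

\begin{proof}
For $E\in\C$, the common solutions of \eqref{hill} and \eqref{time} on $\R^2$ form a two-dimensional space $\mathcal S_E$. The translations by $(L,0)$ and $(d,T)$ act on it by commuting unimodular matrices $M_1(E)$ and $M_2(E)$, which are entire in $E$ and real for real $E$. For $\im E>0$, let $\psi$ be an eigenvector of $M_1$ with eigenvalue $e^{i\pi p(E)}$. It has no zeros, because Dirichlet eigenvalues are real. Using a continuous logarithm on $\R^2$, define
\begin{equation}\label{defq}
i\pi q=\log\psi(d,T)-\log\psi(0,0).
\end{equation}
Then $q$ is holomorphic, and $e^{i\pi q}$ is the eigenvalue of $M_2$ on $\psi$. Since $\cos\pi q={\rm tr}\,M_2/2$ is entire, $q$ extends continuously to real $E$.

Where $|\Delta|<1$, the vectors $\psi$ and $\bar\psi$ are independent, so $|e^{i\pi q}|^2=\det M_2=1$ and $q$ is real. Where $|\Delta|>1$, we may take $\psi$ real, so $\re q$ is a locally constant integer. For $E<E_0$, the function $\psi$ still has no zeros, so $\re q=0$. At $E=\mp1$ we have $M_2\in\{\pm{\rm Id}\}$, since $F_+$ and $F_-$ are periodic up to signs. Hence $q$ is an integer at these two points as well.

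We now regard $q$ as a function of $p$ and extend it by reflection. Only the asymptotics remain to be checked. Let $\zeta=\sqrt E$, with $|p|$ large and ${\rm dist}(p,\Z)\ge1/4$. By (F1), ${\rm dist}(L\zeta/\pi,\Z)\ge1/5$. So $S=(\partial_s+2i\zeta)^{-1}$ is bounded on $H^1(\R/L\Z)$, uniformly in $\zeta$, and $S\kappa=(\kappa-S\kappa')/(2i\zeta)=O(1/\zeta)$. By the contraction principle, the equation $\vartheta=S(\kappa-\vartheta^2)$ has a solution $\vartheta=O(1/\zeta)$, uniformly for $t\in[0,T]$. Then $\chi=i\zeta+\vartheta$ is periodic and satisfies $\chi'+\chi^2=\kappa-E$. It is the logarithmic derivative of a Floquet solution with multiplier $e^{iL\zeta+O(1/\zeta)}$. This multiplier cannot be $e^{-i\pi p}$, as $e^{2i\pi p}$ stays away from $1$. Hence $\chi=\psi'/\psi$ and $\pi p=L\zeta+O(1/\zeta)$. Integrating
$$d\log\psi=\chi\,ds+\big((2\kappa+4E)\chi-\kappa'\big)dt$$
in \eqref{defq} gives $\pi q=4T\zeta^3+O(|\zeta|)$. Thus $q=4\pi^2TL^{-3}p^3+O(|p|)$, as required.

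For the converse, let $\Omega$ be the dispersion function with $\Omega=4E^{3/2}+O(E^{-1/2})$. Consider the phases $x_j=\pi js/L+\Omega(j)t$, one for each open gap. The Its--Matveev formulas (\cite{IM}, \cite[Chapter 3]{BBEIM}) give the following. The KdV equation has a smooth solution on $\R^2$, with the given bending as initial value, which is a function of the phases, $\pi$-periodic in each. Moreover, for $E$ in the interior of the spectrum, $\mathcal S_E$ is spanned by
$$\psi=e^{i(\pi ps/L+\Omega(p) t)}\,\Theta_E(x)$$
and its conjugate, where $\Theta_E$ is also $\pi$-periodic in each phase.

By Lemma \ref{exist}, $\pi q=T\Omega+(\pi d/L)p$ for some $T>0$ and $d\in\R$. The translation by $(d,T)$ adds $\pi q(j)\in\pi\Z$ to $x_j$. So it preserves the bending and multiplies $\psi$ by $e^{i\pi q}$, which is $\pm1$ for $p=m,n$. The same holds for the translation by $(L,0)$, with $p$ in place of $q$. Hence the corresponding solution of the LIEN flow is a periodic orbit. The function \eqref{defq} equals $q$, since both vanish at $p=0$ and give the same multiplier on the spectrum.
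\end{proof}

\begin{defn}
The \emph{frequency polygon} of a periodic orbit is the polygonal line with vertices $(0,0)$ and $(j,q(j))$, $j\in J_\gamma$. The orbit \emph{realizes} a polygon over $J$ if $J_\gamma\subseteq J$ and all the vertices of that polygon lie on the graph of $q$.
\end{defn}

\subsection{Classification and Density}

A polygon with vertices in $\Z^2$ will be called a \emph{lattice polygon}.

\begin{thm}\label{tori}
The frequency polygon of a periodic orbit is a strictly convex lattice polygon. Two periodic orbits, with finitely or infinitely many open gaps, that have the same frequency polygon and the same pair $(m,n)$ have the same spectral data.

Conversely, let $\mathcal P$ be a strictly convex lattice polygon over $J=\{j_1<\dots<j_N\}$, $N\ge2$. Then:
\begin{enumerate}
\item Some periodic orbit realizes $\mathcal P$. Every closed curve with the same spectral data is also the initial curve of such an orbit.
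\item The orbits that realize $\mathcal P$ have at most $N-1$ different sequences of heights. Exactly one of these sequences has $h_{j_N}=0$.
\item Unless the shape of $\mathcal P$ lies in a fixed nowhere dense subset of $\mathfrak S$, all these orbits have genus $N-2$ and frequency polygon $\mathcal P$.
\item For every $J$, there are polygons for which the number of sequences in {\rm(2)} is $1$, and polygons for which it is $N-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The first two assertions follow from Proposition \ref{period}, Lemma \ref{convex} and Proposition \ref{compare}.

By Proposition \ref{period} and Subsection \ref{data}, the heights of the orbits that realize $\mathcal P$ are exactly the points of $Y_1\cup\dots\cup Y_{N-1}$ that $\Phi$ maps to the shape of $\mathcal P$. Any two of their zeros in $J$ can serve as $m$ and $n$. By Proposition \ref{shape}, each $Y_i$ contains at most one such point, and $Y_{N-1}$ contains exactly one. This proves (1) and (2). The heights with at least three zeros form a nowhere dense subset of each $Y_i$, and (3) follows.

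For (4) we may assume $N\ge3$. Take $W_i$ to be a positive integer multiple of $j_i^3+\tau j_i^5$, the same multiple for all $i$, where $\tau\ne0$ is a small rational number. The shape of this polygon tends to $\Phi(0)$ as $\tau\to0$. By Proposition \ref{shape}, each $Y_i$ contains exactly one point $h$ with this shape, and $h\to0$. Fix $i$. For $j\in J$ we have
$$\varepsilon_j:=j^3-q_h(j)=j\,\varphi(j^2),$$
where $\varphi$ is a quadratic polynomial whose leading coefficient has the sign of $-\tau$. By \eqref{poisson}, $\varepsilon_j\ge0$. Since $N\geq3$, the number $\varepsilon=\max\varepsilon_j$ is positive. For $j\ne l$ and small $y$, we have $P_l(j,y)\le Cy^2P_l(l,y)$. So \eqref{poisson} also gives $\varepsilon_j=o(\varepsilon)$ whenever $h_j=0$.

Consider any sequence $\tau\to0$ of fixed sign along which $Z=\{j\in J\,|\,h_j=0\}$ is constant. Along a subsequence, $\varphi/\varepsilon$ converges to a nonzero polynomial of degree at most two. The limit is nonnegative at $j^2$ for $j\in J$ and vanishes there for $j\in Z$. Hence $Z$ has exactly two elements, and the limit is quadratic with leading coefficient of the sign of $-\tau$. If $\tau<0$, no element of $J$ lies between the two elements of $Z$, so $Z=\{j_i,j_{i+1}\}$. Thus the $N-1$ sequences are distinct for small $\tau<0$. If $\tau>0$, then $Z=\{j_1,j_N\}$. In this case $h$ belongs to all of $Y_1,\dots,Y_{N-1}$, and the sequences coincide.
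\end{proof}

\begin{thm}\label{density}
Every closed null curve is a limit of initial curves of periodic orbits of finite genus with the same pair $(m,n)$. The periods $L$ converge, and the curves converge with all their derivatives on compact intervals.
\end{thm}

\begin{proof}
Rescale the bending to have period one and mean zero. Its Birkhoff coordinates satisfy $z_m=z_n=0$. Every potential with this property gives a closed curve through the normalization \eqref{marks}. Once the initial spinor frame is fixed, this curve and its period depend continuously on the potential.

Truncating and perturbing $(z_j)$, we may assume by (F2) that the open gaps are exactly those in $J\setminus\{m,n\}$, where $J=\{1,\dots,N\}$ and $N>n$. The heights with this support form an open subset of $Y_m$. By Proposition \ref{shape}, those with rational shape are dense in it. By Subsection \ref{data}, they are attained by potentials arbitrarily close to the given one. A rational shape is the shape of a lattice polygon, so Proposition \ref{period} applies to these potentials.
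\end{proof}

\subsection{Stationary Curves with Periodic Evolution}

Fix positive integers $m<n$ and $k\neq m,n$, and consider the closed curves with pair $(m,n)$ whose only open gap is the $k$-th one. These are the curves of \cite[Theorem 5.6]{MP}. They come from the Lam\'e potential with period $2kK(\mu)$ and its eigenvalues $\lambda_m<\lambda_n$ at the $m$-th and $n$-th gaps. The parameter $\mu$ determines $h_k$. Conversely, $\mu/(1-\mu)=(E_k^+-E_k^-)/(E_k^--E_0)$ is a continuous function of $h_k$ that vanishes at $0$. So $h_k\mapsto\mu$ is an increasing homeomorphism from $(0,\infty)$ onto $(0,1)$. Put
$$\omega(\mu)=\sqrt{R_\mu(\lambda_m)/R_\mu(\lambda_n)},\qquad R_\mu(\lambda)=(\lambda-\mu)(\lambda-1)(\lambda-1-\mu).$$
This is the ratio of the angular velocities of the two rotations that move the curve (cf.\ \cite[Proposition 5.9]{MP}).

\begin{cor}\label{lame}
The curve with parameter $\mu$ is the initial curve of a periodic orbit if and only if $\omega(\mu)$ is rational. The function $\omega$ is a homeomorphism from $(0,1)$ onto the open interval with endpoints
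$$\omega_0=\frac{m\,|m^2-k^2|}{n\,|n^2-k^2|}\qquad\text{and}\qquad
\omega_1=\begin{cases}(m-k)/(n-k)&\text{if } k<m,\\ 0&\text{if } m<k<n,\\ \sin(\pi m/k)/\sin(\pi n/k)&\text{if } n<k.\end{cases}$$
Hence the periodic orbits in this family are indexed by the rational numbers between $\omega_0$ and $\omega_1$.
\end{cor}

\begin{proof}
As a function of $p$, $q=\sqrt{R_\mu}$ is a dispersion function. It has $q(k)=0$ and $q(m)/q(n)=\pm\omega$, with the minus sign exactly when $m<k<n$. The first assertion follows from Lemma \ref{exist} and Proposition \ref{period}. Since $\omega$ determines the shape over $J=\{k,m,n\}$, Proposition \ref{shape} shows that the continuous function $\omega$ is injective. It remains to find its limits.

As $\mu\to0$, the values of $q$ on $J$ become proportional to those of $p(p^2-k^2)$, which gives $\omega_0$. Now let $\mu\to1$, so that $h_k\to\infty$. If $k<m$, then \eqref{proper} gives $\delta_2/\delta_1\to0$. The vertices over $k,m,n$ become collinear, so $\omega\to(m-k)/(n-k)$. If $m<k<n$, then \eqref{proper} gives $\delta_1/\delta_2\to0$, that is, $\omega\to0$.

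If $n<k$, apply the affine map that takes the spectrum to $[-1,1]\cup[e,\infty)$. Then $e\to\infty$, and on $[-1,1]$
$$dp={\rm const}\cdot\frac{(\xi-E)\,dE}{\sqrt{(1-E^2)(e-E)}},\qquad \int_{-1}^1dp=k .$$
Since $dp$ has zero integral over the gap, $\xi$ is the mean of $E$ on $(1,e)$ for the weight $((E^2-1)(e-E))^{-1/2}$. The share of this weight carried by any fixed bounded interval tends to zero, so $\xi\to\infty$. Therefore $E\to-\cos(\pi p/k)$ for $0\le p\le k$. As $R_\mu$ is proportional to $(1-E^2)(e-E)$, we obtain the stated value of $\omega_1$.
\end{proof}

\section{Discussion}

We have seen that the complete stationary curves of the LIEN flows never have genus larger than two, and that the parity of the flow decides whether this value occurs. By contrast, the first flow alone has periodic orbits of every finite genus, and they approximate every closed null curve. In particular, the LIEN flow has finite-gap solutions of every genus that close in both variables, which bears on a question in \cite[Section 7]{MP}.

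Some questions are not settled here. Theorem \ref{tori} shows that $\Phi(Y_{N-1})$ is the whole simplex, but we have identified the open sets $\Phi(Y_i)$, $i<N-1$, only when $N=3$, through Corollary \ref{lame}. We have not determined which infinite polygons are frequency polygons. Finally, the count of zeros in Lemma \ref{convex} depends on the cubic growth of $q$, so the periodic orbits of the higher flows will need a different argument.

\end{document}
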